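\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\cd}{\circledast}
\newcommand{\one}{\mathbf 1}
\newcommand{\Det}{\mathrm{Det}}

\begin{document}

\title[Pieri rules in superspace and free fermions]{Pieri rules for the Jack polynomials in superspace and free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the Pieri rules of Gatica, Jones and Lapointe for the Jack polynomials in superspace. In the basis of non-symmetric Jack polynomials, the coefficients of a Jack polynomial in superspace are products of linear forms in the anticommuting variables. Multiplication by $e_n$ or $\tilde e_n$ transforms these forms one at a time. The determinant in the Pieri rules is thus a minor of a linear substitution, which we compute by a partial fraction expansion.
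\end{abstract}

\maketitle

\section{Introduction}

The Jack polynomials in superspace $P_\La^{(\alpha)}$ are symmetric functions of commuting and anticommuting variables that diagonalize the supersymmetric Calogero--Sutherland model \cite{DLM1}. Their orthogonality, duality, evaluation and norm were worked out in \cite{DLM2,DLM3}. This article is about their Pieri coefficients, which are defined by
\begin{equation}\label{pieri}
e_n\,P_\La^{(\alpha)}=\sum_\Om v_{\La\Om}(\alpha)\,P_\Om^{(\alpha)}
\qquad\text{and}\qquad
\tilde e_n\,P_\La^{(\alpha)}=\sum_\Om \tilde v_{\La\Om}(\alpha)\,P_\Om^{(\alpha)}
\end{equation}
(the notation is recalled in Section~\ref{secdef}). Unlike their classical counterparts \cite{Mac}, these coefficients need not split into linear factors. For example, $P_{(2,0;4,2)}^{(\alpha)}$ occurs in $e_2P_{(3,1;2)}^{(\alpha)}$ with coefficient
\begin{equation}\label{example}
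\frac{\alpha^2(2\alpha+3)(2+2\alpha-\alpha^2)}{3(\alpha+1)^4(2\alpha+1)(4\alpha+3)}.
\end{equation}

It was shown in \cite{DLM3} that only vertical strips contribute to \eqref{pieri}. Gatica, Jones and Lapointe \cite{GJL} then proved that each coefficient is, up to sign, a product of ratios of hook-lengths times a determinant of Izergin--Korepin type (Theorem~\ref{theo} below). Their proof, the only one we know of, verifies the formula by an induction that alternates between $e_n$ and $\tilde e_n$. It starts from the action of three super Virasoro operators computed in \cite{DLM4}, and it requires a long case analysis of cells together with a limiting argument for the degenerate configurations. Concha and Lapointe \cite{CL} later obtained Pieri rules for the bisymmetric Macdonald polynomials from the double affine Hecke algebra, and asked how the determinant arises from their coefficients. Other related rules concern the non-symmetric Jack polynomials \cite{FM,Sch} and the action of the generators of a quantum toroidal algebra on the super Macdonald polynomials \cite{KOS}.

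Our purpose is to derive the formula of \cite{GJL} directly, for $e_n$ and $\tilde e_n$ at once and without induction on $n$. We expand in non-symmetric Jack polynomials, with coefficients in the Grassmann algebra, and make three observations.
\begin{enumerate}
\item Each coefficient of $P_\La^{(\alpha)}$ is a product of explicit linear forms, one for each circle of $\La$ (Proposition~\ref{propprod}).
\item Multiplication by $e_n$ multiplies a well-chosen coefficient by a scalar, and multiplication by $\tilde e_n$ multiplies it by one more linear form (Proposition~\ref{propmult}).
\item The linear forms attached to $\La$ are expressed through those attached to $\Om$ by partial fractions (Lemma~\ref{lemiden}).
\end{enumerate}
The vertical strips, the hook-lengths, the determinant and the sign are all read off from the resulting product of linear forms. The only results we import are the standard facts (E1)--(E4) of Section~\ref{secnonsym}. In particular, we assume no Pieri rule, not even the classical one or the case $n=0$.

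The tools have a history. Expansions in non-symmetric Jack polynomials with spin-valued coefficients were used by Takemura and Uglov \cite{TU}, and our operators $T_k$ come from Lusztig's representation of the graded Hecke algebra \cite{Lu}. Step (2) follows the usual way of computing Macdonald operators and their spin versions, in which one finds an extreme term and lets symmetry supply the others \cite{Ch,LPS}. The linear forms in step (1) are modelled on Yang's wave function for a single reversed spin \cite{Ya}. What we add is the observation that, together, these give the Pieri rules.

Section~\ref{secdef} collects the definitions. In Section~\ref{secpieri} we state the Pieri rules and deduce them from a formula in terms of linear forms, which is proved in Section~\ref{secproofs}. Section~\ref{sec6v} comments on the role of the 6-vertex model.

\section{Definitions}\label{secdef}

We consider polynomials over $\mathbb Q(\alpha)$ in commuting variables $z_1,\dots,z_N$ and anticommuting variables $\theta_1,\dots,\theta_N$. A permutation $w\in S_N$ acts by $z_k\mapsto z_{w(k)}$ and $\theta_k\mapsto\theta_{w(k)}$, and $s_k$ is the transposition $(k,k+1)$. For $I=\{i_1<\dots<i_m\}$, we write $\one_I$ for the indicator vector of $I$ and $\theta_I=\theta_{i_1}\cdots\theta_{i_m}$. The same product notation is used for any family of anticommuting elements.

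\subsection{Superpartitions}
Partitions have $N$ parts, some of which may be zero. The arm and leg of the cell $s=(i,j)$ are $a_\la(s)=\la_i-j$ and $\ell_\la(s)=\la'_j-i$. Row $i$ of $\la$ is \emph{addable} if $i=1$ or $\la_{i-1}>\la_i$.

A superpartition $\La$ is a pair of partitions $\La^*\subseteq\La^\cd$ such that $\La^\cd/\La^*$ has at most one cell in each row and in each column. The cells of $\La^*$ are drawn as squares and those of $\La^\cd/\La^*$ as circles. Equivalently, $\La^*=\la$ and $\La^\cd=\la+\one_I$, where $I$ is a set of addable rows of $\la$, and we then write $\La=(\la\,|\,I)$. We also write $\La=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_N)$, listing in decreasing order first the $\la_i$ with $i\in I$ and then the other parts.

A skew diagram with $n$ cells, no two in the same row, is a vertical $n$-strip. Suppose that $\Om^*/\La^*$ is a vertical $n$-strip. Then $\Om/\La$ is called a vertical $n$-strip if $\Om^\cd/\La^\cd$ is a vertical $n$-strip, and a vertical $\tilde n$-strip if $\Om^\cd/\La^\cd$ is a vertical $(n+1)$-strip.

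Throughout the article,
\[
u_i=\alpha\la_i-i,\qquad u_i^\cd=\alpha\La^\cd_i-i,\qquad g(x)=1+\frac1x .
\]
Since $\alpha$ is an indeterminate, $u_i-u_j+c\alpha\neq0$ whenever $i\ne j$ and $c\in\mathbb Z$, and
\begin{equation}\label{zero}
g(u_i-u_j+c\alpha)=0\quad\Longleftrightarrow\quad j=i-1\ \text{ and }\ \la_{i-1}=\la_i+c .
\end{equation}
In particular, $g(u_i-u_j-\alpha)$ is never zero.

\subsection{Jack polynomials in superspace}
The monomial $m_\La$ is the sum of the distinct images of $\theta_Iz^\la$ under $S_N$. The elementary symmetric functions are
\[
e_n=\sum_{|K|=n}\ \prod_{k\in K}z_k
\qquad\text{and}\qquad
\tilde e_n=\sum_{|K|=n}\Bigl(\sum_{j\notin K}\theta_j\Bigr)\prod_{k\in K}z_k .
\]
The power sum $p_\La$ is the product of the $\sum_i\theta_iz_i^{\La_k}$ for $k\le m$ and of the $\sum_iz_i^{\La_k}$ for $k>m$ with $\La_k>0$. In infinitely many variables, declare the $p_\La$ orthogonal, with squared norm $\prod_{r\geq1}(r\alpha)^{n_r}n_r!$, where $n_r$ is the number of $k>m$ with $\La_k=r$. The $P_\La=P_\La^{(\alpha)}$ form the orthogonal basis in which $P_\La-m_\La$ is a combination of the $m_\Om$ with $\Om\neq\La$, $\Om^*\le\La^*$ and $\Om^\cd\le\La^\cd$ in dominance order \cite{DLM2,DLM3}. Thus $\theta_Iz^\la$ has coefficient $1$ in $P_\La$. We restrict to $N>|\La^\cd|+n$ variables, which loses no term of \eqref{pieri}.

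\subsection{Non-symmetric Jack polynomials}\label{secnonsym}
The non-symmetric Jack polynomials $E_\eta(z)$, for $\eta\in\mathbb Z_{\ge0}^N$, form a basis of $\mathbb Q(\alpha)[z]$. They are the monic eigenfunctions of the Cherednik operators, with eigenvalues
\[
\bar\eta_k=\alpha\eta_k-\#\{l<k:\eta_l\ge\eta_k\}-\#\{l>k:\eta_l>\eta_k\}.
\]
We need four facts. The first three are from \cite{Op,KS} and are collected, in this normalization, in \cite[Section~2]{FM}. The fourth is from \cite[Section~9]{DLM1}; the polynomials defined there were identified with the above $P_\La$ in \cite{DLM2,DLM3}.
\begin{enumerate}
\item[(E1)] If $\eta$ is a rearrangement of the partition $\la$, the coefficient of $z^\la$ in $E_\eta$ is $1$ for $\eta=\la$ and $0$ otherwise.
\item[(E2)] With $\delta=\bar\eta_k-\bar\eta_{k+1}$ (so that $\delta=1$ if $\eta_k=\eta_{k+1}$),
\[
s_kE_\eta=\delta^{-1}E_\eta+
\begin{cases}(1-\delta^{-2})\,E_{s_k\eta}&\text{if }\eta_k\ge\eta_{k+1},\\ E_{s_k\eta}&\text{if }\eta_k<\eta_{k+1}.\end{cases}
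\]
\item[(E3)] $z_NE_\eta(z_N,z_1,\dots,z_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}(z)$.
\item[(E4)] $P_\La$ is a scalar multiple of $\sum_{w\in S_N}w\,(\theta_1\cdots\theta_mE_{\tilde\La})$, where
\[
\tilde\La=(\La_m,\dots,\La_1,\La_N,\dots,\La_{m+1}).
\]
\end{enumerate}

\section{Pieri rules}\label{secpieri}

We first recall the notation of \cite{GJL}. Let $\La=(\la\,|\,I)$ and $\Om=(\mu\,|\,J)$ be such that $\Om/\La$ is a vertical $n$-strip or $\tilde n$-strip. A square or circle of $\Om$ is \emph{preexisting} if it was already a square or a circle, respectively, in $\La$. A square of $\Om$ that was a circle in $\La$ is a \emph{bumping square}. The other cells of $\Om$ are \emph{new squares} and \emph{new circles}.

The cells of $\Om^*/\La^*$ (bumping squares and new squares) are labeled $x_1,x_2,\dots$ from top to bottom, and we let $X$ be the set of their rows. The cells of $\Om^\cd/\La^\cd$ (new circles and new squares) are labeled $y_1,y_2,\dots$ from top to bottom, and we let $Y$ be the set of their rows. A label in the cell $(i,j)$ has the value $\alpha j-i$. There are six types of rows.
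\begin{center}
\begin{tabular}{c|l|c|c}
type & the row of $\Om$ ends with & the row belongs to & $c_{\Om/\La}(s)$\\ \hline
1 & a preexisting square, or is empty & none of $I,J,X,Y$ & $h^A(s)h^B(s)$\\
2 & a preexisting circle & $I,\ J$ & $h^A(s)h^B(s)$\\
3 & a new circle only & $J,\ Y$ & $h^A(s)$\\
4 & a new square & $X,\ Y$ & $1$\\
5 & a bumping square & $I,\ X$ & $h^B(s)$\\
6 & a bumping square and a new circle & $I,\ J,\ X,\ Y$ & $1$
\end{tabular}
\end{center}
The last column assigns a weight to each cell $s$ of the row. Here $h^A=h_\La^{(\alpha)}/h_\Om^{(\alpha)}$ and $h^B=h^\Om_{(\alpha)}/h^\La_{(\alpha)}$, where
\[
h_\La^{(\alpha)}(s)=\ell_{\La^\cd}(s)+\alpha\bigl(a_{\La^*}(s)+1\bigr),\qquad
h^\La_{(\alpha)}(s)=\ell_{\La^*}(s)+1+\alpha\,a_{\La^\cd}(s),
\]
with the convention that $h^\La_{(\alpha)}(s)=1$ when $s$ is a circle of $\La$. Let $\psi'_{\Om/\La}$ be the product of the $c_{\Om/\La}(s)$ over the cells $s$ of $\La^\cd$ whose column contains a labeled cell.

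Next, put
\begin{equation}\label{bracket}
[x;y]=\frac{\alpha}{(x-y)(x-y+\alpha)}=\frac1{x-y}-\frac1{x-y+\alpha},
\end{equation}
and form a matrix with rows indexed by the $x$ labels and columns indexed by the $y$ labels. If $x_a$ shares its row of the diagram with a label $y_b$, then row $a$ of the matrix has a $1$ in column $b$ and zeros elsewhere. Otherwise row $a$ is $([x_a;y_1],[x_a;y_2],\dots)$. For a vertical $\tilde n$-strip, add a row of $1$'s on top. The determinant of this square matrix is $\Det_{\Om/\La}$.

Finally, $\#(\Om/\La)$ is the number of pairs consisting of a new circle or bumping square and, in a higher row, a preexisting circle or new square.

\begin{theorem}[Gatica--Jones--Lapointe]\label{theo}
The coefficient $v_{\La\Om}(\alpha)$ vanishes unless $\Om/\La$ is a vertical $n$-strip, and $\tilde v_{\La\Om}(\alpha)$ vanishes unless $\Om/\La$ is a vertical $\tilde n$-strip. For such strips, the coefficient is in both cases
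\[
(-1)^{\#(\Om/\La)}\,\psi'_{\Om/\La}\,\Det_{\Om/\La}.
\]
\end{theorem}

We deduce the theorem from two statements that will be proved in the next section. Given a set $X$ of $n$ rows such that $\la+\one_X$ is a partition, define
\begin{gather*}
A_k(t)=\prod_{l<k,\ l\notin X}g(t-u_l),\qquad
B_k(t)=\prod_{l>k,\ l\in X}g(t-\alpha-u_l),\\
\psi_X=\prod_{i\in X}A_i(u_i)\prod_{j\notin X}B_j(u_j).
\end{gather*}
By \eqref{zero}, no factor of $\psi_X$ is zero. The first statement rewrites the hook-lengths row by row.

\begin{lemma}\label{lemhook}
We have $\psi'_{\Om/\La}=\prod_{k\in Y}A_k(u_k^\cd)\prod_{k\notin Y}B_k(u_k^\cd)$.
\end{lemma}

For the second, let $\chi_1,\dots,\chi_N$ be anticommuting symbols, and define the linear forms
\begin{align*}
Z_j&=\frac{A_j(u_j)}{B_j(u_j)}\,\chi_j\quad(j\notin X),\qquad\qquad L_0=\sum_{j\notin X}Z_j,\\
L_i&=\frac{B_i(u_i+\alpha)}{B_i(u_i)}\,\chi_i\quad(i\notin X),\\
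L_i&=\frac{A_i(u_i+\alpha)}{A_i(u_i)}\,\chi_i+\frac{B_i(u_i+\alpha)}{A_i(u_i)}\sum_{j\notin X}[u_i;u_j]\,Z_j\quad(i\in X).
\end{align*}

\begin{proposition}\label{propmain}
Only superpartitions $\Om=(\la+\one_X\,|\,J)$ with $|X|=n$ occur in \eqref{pieri}. For these, $v_{\La\Om}(\alpha)$ and $\tilde v_{\La\Om}(\alpha)$ are the coefficients of $\chi_J$ in $\psi_XL_I$ and in $\psi_XL_0L_I$ respectively.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo}]
If $i\notin X$, then $L_i$ involves only $\chi_i$. If $i\in X$, then $\chi_i$ appears only in $L_i$. A nonzero coefficient therefore requires $I\setminus X\subseteq J$ and $J\cap X\subseteq I$. This says exactly that $\Om^\cd-\La^\cd=\one_X+\one_J-\one_I$ has entries in $\{0,1\}$. Since $|J|=|I|$ for $e_n$ and $|J|=|I|+1$ for $\tilde e_n$, we obtain the required vertical strips.

For the same reason, if $i\in I\cap J$ (types 2 and 6), the factor $\chi_i$ must be taken from $L_i$. The forms $L_i$ of type 5, and $L_0$ if it is present, must then supply the $\chi_j$ of type 3 through the $Z_j$. This produces the determinant
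\[
D=\det\bigl([u_i;u_j]\bigr)_{i\text{ of type }5,\ j\text{ of type }3},
\]
with a row of $1$'s added on top in the case of $\tilde e_n$. The remaining scalars combine with $\psi_X$ to give one factor for each row $k$. For the types $1,\dots,6$, this factor is respectively
\[
B_k(u_k),\quad B_k(u_k+\alpha),\quad A_k(u_k),\quad A_k(u_k),\quad B_k(u_k+\alpha),\quad A_k(u_k+\alpha).
\]
By Lemma~\ref{lemhook}, the product of these factors is $\psi'_{\Om/\La}$.

It remains to compare signs. Let $d_a$ be the number of pairs formed by a row of type $a$ and a lower row of type 3 or 5. Moving the factors indexed by $I\cap J$ to the right end of both $L_I$ and $\chi_J$ shows that the coefficient is $(-1)^{d_2+d_6}\psi'_{\Om/\La}D$. In $\Det_{\Om/\La}$, the matrix rows of types 4 and 6 are unit vectors, and the labels in diagram rows $k$ of types 3 and 5 have the value $u_k+\alpha$. Moving the unit rows and the matching columns to the end thus gives $\Det_{\Om/\La}=(-1)^{d_4+d_6}D$. Finally, $\#(\Om/\La)\equiv d_2+d_4\pmod 2$, because a row of type 6 contributes twice. The theorem follows.
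\end{proof}

\begin{remark}
In \eqref{example} we have $\la=(3,2,1)$, $I=X=\{1,3\}$ and $J=\{2,4\}$. Put $\beta=\alpha+1$, so that $u_i-u_j=(j-i)\beta$ for $i,j\leq4$. The sign is $+1$, and the coefficient is
\[
g(2\beta)\,g(-2\beta)\begin{vmatrix}[\beta;0]&[3\beta;0]\\ [-\beta;0]&[\beta;0]\end{vmatrix},
\]
which simplifies to \eqref{example}.
\end{remark}

\section{Proofs}\label{secproofs}

\subsection{Hook-lengths}

\begin{proof}[Proof of Lemma~\ref{lemhook}]
Let $s=(i,c)$ be a cell that contributes to $\psi'_{\Om/\La}$. It is not a preexisting circle, since the column of such a circle has no label. By the table, $s$ contributes $h^A(s)$ exactly when $i\notin X$, and $h^B(s)$ exactly when $i\notin Y$.

Suppose that $i\notin X$. The arm in $h^A(s)$ is the same for $\La$ and $\Om$, while the leg grows by one for each cell $(j,c)$ below $s$ with a $y$ label. Add these cells from top to bottom. The cell $(j,c)$ raises the hook-length by one, to the value $j-i+\alpha(\la_i-c+1)=u_i-u_j^\cd$. Hence $h^A(s)=\prod_jg(u_j^\cd-u_i)$. Every pair $i<j$ with $i\notin X$ and $j\in Y$ arises exactly once, because the cell of row $i$ above the $y$ label of row $j$ lies in $\Om^*$, and so in $\La^*$. The total contribution is $\prod_{j\in Y}A_j(u_j^\cd)$.

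Suppose that $i\notin Y$. The arm in $h^B(s)$ is again unchanged. Each cell $(j,c)$ below $s$ with an $x$ label raises the hook-length by one, from the value $j-i+\alpha(\La_i^\cd-c)=u_i^\cd-\alpha-u_j$. This includes the case where $s$ is a circle of $\La$, by the convention $h^\La_{(\alpha)}(s)=1$. Every pair $i<j$ with $i\notin Y$ and $j\in X$ arises exactly once, because row $i$ is the same in $\Om^\cd$ and $\La^\cd$. The total contribution is $\prod_{i\notin Y}B_i(u_i^\cd)$.
\end{proof}

\subsection{Preliminary steps}
An \emph{ordering} is a permutation $\tau\in S_N$, viewed as the word $\tau_1\cdots\tau_N$ in the row indices. Thus $\tau s_k$ is obtained by exchanging the letters in positions $k$ and $k+1$. Whenever $\la$, $\tau$ and $k$ are given, we write $\delta=u_{\tau_k}-u_{\tau_{k+1}}$.

An ordering is \emph{admissible} for $\la$ if rows of equal length appear in increasing order. Every rearrangement $\eta$ of $\la$ equals $(\la_{\tau_1},\dots,\la_{\tau_N})$ for exactly one admissible $\tau$, and then $\bar\eta_k=u_{\tau_k}+1$. For any ordering, set
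\[
E^\la_\tau=\kappa^\la_\tau\,E_{(\la_{\tau_1},\dots,\la_{\tau_N})},\qquad
\kappa^\la_\tau=\prod_{\substack{i>j\\ i\text{ before }j\text{ in }\tau}}g(u_i-u_j).
\]
By \eqref{zero}, $\kappa_\tau^\la\ne0$ if and only if $\tau$ is admissible. We have $\kappa^\la_{\tau s_k}=g(-\delta)\kappa^\la_\tau$ if $\tau_k<\tau_{k+1}$, and $\kappa^\la_\tau=g(\delta)\kappa^\la_{\tau s_k}$ otherwise. It follows that
\begin{equation}\label{sE}
s_kE^\la_\tau=\delta^{-1}E^\la_\tau+g(\delta)\,E^\la_{\tau s_k}
\end{equation}
for every $\tau$. Indeed, this is (E2) if $\tau$ is admissible, and both sides vanish if it is not.

Let $f$ be a function from orderings to the Grassmann algebra generated by $\theta_1,\dots,\theta_N$. Define
\[
\langle f\rangle_\la=\sum_\tau E^\la_\tau\,f(\tau),\qquad
(T_kf)(\tau)=s_k\Bigl(\delta^{-1}f(\tau)+(1-\delta^{-1})f(\tau s_k)\Bigr).
\]
Then \eqref{sE} gives $s_k\langle f\rangle_\la=\langle T_kf\rangle_\la$. We call $f$ \emph{invariant} (for $\la$) if $T_kf=f$ for all $k$, that is, if
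\begin{equation}\label{inv}
(\delta-1)\bigl(f(\tau s_k)-f(\tau)\bigr)=\delta\bigl(s_k(f(\tau))-f(\tau)\bigr)\qquad\text{for all }\tau\text{ and }k.
\end{equation}

\begin{lemma}\label{lemT}
\leavevmode
\begin{enumerate}
\item[(a)] The $T_k$ define a representation $w\mapsto T_w$ of $S_N$, and $w\langle f\rangle_\la=\langle T_wf\rangle_\la$.
\item[(b)] $(T_wf)(\tau)$ is a linear combination of $w(f(\tau w))$ and of terms $w(f(\tau w'))$ with $w'$ shorter than $w$. The first of these has coefficient $\prod g(u_j-u_i)$, the product being over the pairs such that $i$ is before $j$ in $\tau$ and after $j$ in $\tau w$.
\item[(c)] If two invariant functions $f$ and $f'$ agree at one ordering, then $\langle f\rangle_\la=\langle f'\rangle_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\la$ has distinct parts, then $f\mapsto\langle f\rangle_\la$ is injective, so the $T_k$ inherit the Coxeter relations from the $s_k$. These relations are identities between rational functions of $u_1,\dots,u_N$ that hold on a Zariski dense set. They therefore hold for every $\la$.

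(b) Expand along a reduced word of $w$. Only the choice of the second term of $T_k$ at every step reaches $\tau w$, and each such step contributes $1-\delta^{-1}=g(-\delta)$.

(c) Suppose that $f-f'$ vanishes at $\tau$, and let $\tau'$ be admissible. Transform $\tau$ into $\tau'$ by exchanges of adjacent letters, each of which puts two letters in the order they have in $\tau'$. By \eqref{inv}, the vanishing survives an exchange unless $\delta=1$. But an exchange with $\delta=1$ would put a row $i+1$ before a row $i$ of the same length, which is not their order in $\tau'$. So $f-f'$ vanishes at all admissible orderings.
\end{proof}

\subsection{A product formula}
For an indeterminate $t$, let
\begin{equation}\label{xi}
\xi^\la(t;\tau)=\sum_{k=1}^N\frac{\theta_k}{t-u_{\tau_k}}\prod_{l<k}g(t-u_{\tau_l}),
\end{equation}
and let $\xi_i^\la(\tau)$ be its residue at the simple pole $t=u_i$. If $i=\tau_k$, then
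\begin{equation}\label{tri}
\xi^\la_i(\tau)=\Bigl(\prod_{l<k}g(u_i-u_{\tau_l})\Bigr)\bigl(\theta_k+\text{a linear combination of }\theta_{k+1},\dots,\theta_N\bigr).
\end{equation}
We also set $\nu^\la_i=\prod_{l<i}g(u_i-u_l)$, which is nonzero exactly when row $i$ is addable.

\begin{proposition}\label{propprod}
For every set $I$ of rows, the function $\xi^\la_I$ is invariant. If all the rows in $I$ are addable, then
\[
\langle\xi^\la_I\rangle_\la=\Bigl(\prod_{i\in I}\nu^\la_i\Bigr)P_{(\la|I)},
\]
and otherwise $\langle\xi^\la_I\rangle_\la=0$.
\end{proposition}

\begin{proof}
We drop the superscript $\la$. Fix $\tau$ and $k$, and put $a=t-u_{\tau_k}$ and $b=t-u_{\tau_{k+1}}=a+\delta$. The terms $k$ and $k+1$ of \eqref{xi} add up to
\[
\gamma(t)\bigl(b\,\theta_k+(a+1)\theta_{k+1}\bigr),\qquad\text{where}\quad\gamma(t)=\frac1{ab}\prod_{l<k}g(t-u_{\tau_l}).
\]
Replacing $\tau$ by $\tau s_k$ exchanges $a$ and $b$, while applying $s_k$ exchanges $\theta_k$ and $\theta_{k+1}$. Neither operation affects $\gamma$ or the other terms. Let $\vartheta=\theta_k-\theta_{k+1}$ and let $\gamma_i$ be the residue of $\gamma$ at $u_i$. Then
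\[
\xi_i(\tau s_k)=\xi_i(\tau)-\delta\,\gamma_i\vartheta,\qquad
s_k(\xi_i(\tau))=\xi_i(\tau)+(1-\delta)\,\gamma_i\vartheta .
\]
Since $\vartheta^2=0$, we have $\prod_{i\in I}(\xi_i(\tau)+x\gamma_i\vartheta)=\xi_I(\tau)+xR$ with $R$ independent of the scalar $x$. For $f=\xi_I$, both sides of \eqref{inv} thus equal $\delta(1-\delta)R$. This proves the invariance.

If some $i\in I$ is not addable, then $i-1$ is before $i$ in every admissible ordering. By \eqref{tri} and \eqref{zero}, $\xi_i$ vanishes at these orderings, and so $\langle\xi_I\rangle_\la=0$.

Now let $\La=(\la\,|\,I)$ be a superpartition, and let $\tau$ be the admissible ordering associated with $\tilde\La$. Each of the first $m$ entries of $\tilde\La$ is the leftmost occurrence of its value, so the first $m$ letters of $\tau$ form the set $I$. By (E4), $P_\La=\langle f\rangle_\la$ with $f=\sum_wT_wh$, where $h$ is supported at $\tau$ and $h(\tau)$ is a multiple of $\theta_1\cdots\theta_m$. The function $f$ is invariant.

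Let $\tau'$ be the reversal of $\tau$. By Lemma~\ref{lemT}(b), only the longest permutation contributes to $f(\tau')$, which is therefore a multiple of $\theta_{N-m+1}\cdots\theta_N$. The rows of $I$ are addable and occupy the last $m$ positions of $\tau'$, so \eqref{tri} shows that $\xi_I(\tau')$ is a nonzero multiple of the same monomial. By Lemma~\ref{lemT}(c), $P_\La$ is a multiple of $\langle\xi_I\rangle_\la$. Finally, by (E1) the coefficient of $z^\la$ in $\langle\xi_I\rangle_\la$ is $\xi_I(12\cdots N)$, and by \eqref{tri} the coefficient of $\theta_I$ in the latter is $\prod_{i\in I}\nu_i$.
\end{proof}

\subsection{Multiplication by $e_n$ and $\tilde e_n$}
Let $(e,\omega)$ stand for either $(e_n,1)$ or $(\tilde e_n,\theta_{n+1}+\dots+\theta_N)$. We say that an ordering \emph{begins with} $X$ if its first $n$ letters form the set $X$, and similarly that it \emph{ends with} $X$.

\begin{proposition}\label{propmult}
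If $f$ is invariant for $\la$, then
\[
e\,\langle f\rangle_\la=\sum_X\langle f_X\rangle_{\la+\one_X},
\]
where $X$ runs over the sets of $n$ rows such that $\la+\one_X$ is a partition, $f_X$ is invariant for $\la+\one_X$, and
\[
f_X(\tau)=\psi_X\,\omega f(\tau)\qquad\text{whenever $\tau$ begins with $X$}.
\]
\end{proposition}

\begin{proof}
Let $\rho$ be the permutation such that $\tau\rho^{-1}=\tau_{n+1}\cdots\tau_N\tau_1\cdots\tau_n$. Let $W$ be the set of shortest representatives of the left cosets of $S_{N-n}\times S_n$ in $S_N$. Its unique longest element is $\rho^{-1}$, of length $n(N-n)$. Since $\langle f\rangle_\la$ is symmetric,
\begin{equation}\label{cosets}
e\,\langle f\rangle_\la=\sum_{w\in W}w\rho\bigl(\omega z_1\cdots z_n\langle f\rangle_\la\bigr).
\end{equation}
Applying (E3) $n$ times gives
\[
\rho(z_1\cdots z_nE_\eta)=E_{(\eta_{n+1},\dots,\eta_N,\eta_1+1,\dots,\eta_n+1)}.
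\]

Let $\tau$ begin with $X$, and put $\mu=\la+\one_X$. If $\mu$ is not a partition, then $\tau$ is not admissible and $E^\la_\tau=0$. Otherwise, the pairs of rows that are both in $X$ or both outside $X$ contribute the same factors to $\kappa^\la_\tau$ and to $\kappa^\mu_{\tau\rho^{-1}}$. Comparing the other factors, we get
\[
\rho(z_1\cdots z_nE^\la_\tau)=c_X\,E^\mu_{\tau\rho^{-1}},\qquad
c_X=\frac{\prod_{j<i}g(u_i-u_j)}{\prod_{j>i}g(u_j-\alpha-u_i)},
\]
where $i\in X$ and $j\notin X$ in all products of this proof. The denominator is nonzero by \eqref{zero}.

Define $h_X(\tau\rho^{-1})=c_X\,\rho(\omega f(\tau))$ when $\tau$ begins with $X$, and let $h_X$ be zero on the orderings that do not end with $X$. Then \eqref{cosets} becomes the desired expansion, with $f_X=\sum_{w\in W}T_wh_X$ and with the $T_w$ now taken with respect to $\mu$.

The differences $u_k-u_l$ within $X$ and within its complement do not change from $\la$ to $\mu$, and $\omega$ is fixed by $S_n\times S_{N-n}$. The invariance of $f$ therefore implies that $h_X$ is fixed by $T_k$ for all $k\neq N-n$. Hence $f_X$ is invariant.

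Finally, let $\tau$ begin with $X$. If $\tau w'$ ends with $X$, then $w'$ has length at least $n(N-n)$. By Lemma~\ref{lemT}(b), only the leading term of $T_{\rho^{-1}}h_X$ contributes to $f_X(\tau)$, and so
\[
f_X(\tau)=\Bigl(\prod_{i,j}g(u_j-\alpha-u_i)\Bigr)c_X\,\omega f(\tau)
=\Bigl(\prod_{j<i}g(u_i-u_j)\,g(u_j-\alpha-u_i)\Bigr)\omega f(\tau).
\]
The last product is $\psi_X$.
\end{proof}

The case $f=1$ and $e=e_n$ is the classical Pieri rule.

\subsection{An identity}
Fix $X$ such that $\mu=\la+\one_X$ is a partition, and an ordering $\tau$ that begins with $X$. Let $G(t)=\prod_{i\in X}g(t-u_i)$, and let $r_i$ be the residue of $G$ at $u_i$.

\begin{lemma}\label{lemiden}
There are linear forms $\zeta_j$ $(j\notin X)$, whose sum is $\theta_{n+1}+\dots+\theta_N$, such that
\begin{align*}
\xi^\la_j(\tau)&=G(u_j)\,\zeta_j,\qquad \xi^\mu_j(\tau)=G(u_j-\alpha)\,\zeta_j &&(j\notin X),\\
\xi^\la_i(\tau)&=\xi^\mu_i(\tau)+r_i\sum_{j\notin X}[u_i;u_j]\,\zeta_j&&(i\in X).
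\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be the sum of the first $n$ terms of \eqref{xi}, and write the sum of the others as $G(t)\zeta(t)$. Passing from $\la$ to $\mu$ adds $\alpha$ to the $u_i$ with $i\in X$, so
\[
\xi^\la(t;\tau)=\varphi(t)+G(t)\,\zeta(t),\qquad
\xi^\mu(t;\tau)=\varphi(t-\alpha)+G(t-\alpha)\,\zeta(t).
\]
The poles of $\varphi$ and $G$ are among the $u_i$ with $i\in X$. The function $\zeta$ has at most simple poles, at the $u_j$ with $j\notin X$, and $t\,\zeta(t)\to\theta_{n+1}+\dots+\theta_N$ as $t\to\infty$. Hence
\[
\zeta(t)=\sum_{j\notin X}\frac{\zeta_j}{t-u_j},\qquad\text{with}\quad\sum_{j\notin X}\zeta_j=\theta_{n+1}+\dots+\theta_N .
\]
Taking residues at $u_j$ gives the first line of the lemma. For $i\in X$, the residue of $\xi^\la$ at $u_i$ and the residue of $\xi^\mu$ at $u_i+\alpha$ differ by $r_i\bigl(\zeta(u_i)-\zeta(u_i+\alpha)\bigr)$. By \eqref{bracket}, this gives the second line.
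\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmain}]
By Proposition~\ref{propprod}, $P_\La=\langle f\rangle_\la$ for the invariant function $f=\prod_{i\in I}(\xi^\la_i/\nu^\la_i)$. Apply Proposition~\ref{propmult} to $f$, and fix $X$, $\mu$ and $\tau$ as above.

Since $G(u_j-\alpha)\neq0$, Lemma~\ref{lemiden} expresses $\theta_{n+1}+\dots+\theta_N$ and each $\xi_i^\la(\tau)$ as a linear combination of the $\xi^\mu_k(\tau)$. Multiplying out, we obtain $f_X(\tau)=\psi_X\,\omega f(\tau)$ as a linear combination of the $\xi_J^\mu(\tau)$. By Lemma~\ref{lemT}(c), $\langle f_X\rangle_\mu$ is the same combination of the $\langle\xi^\mu_J\rangle_\mu$. By Proposition~\ref{propprod}, the coefficient of $P_{(\mu|J)}$ is therefore found by substituting $\nu^\mu_k\chi_k$ for each $\xi^\mu_k(\tau)$ and extracting the coefficient of $\chi_J$.

To carry out the substitution, put $H_k(t)=\prod_{l<k,\ l\in X}g(t-u_l)$. For any row $k$, for $j\notin X$ and for $i\in X$, the definitions give
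\begin{gather*}
\nu^\la_k=A_k(u_k)H_k(u_k),\\
\nu^\mu_j=A_j(u_j)H_j(u_j-\alpha),\qquad G(t)=H_j(t)B_j(t+\alpha),\\
\nu^\mu_i=A_i(u_i+\alpha)H_i(u_i),\qquad r_i=H_i(u_i)B_i(u_i+\alpha).
\end{gather*}
All the factors $H$ cancel. The form $\zeta_j=\xi^\mu_j(\tau)/G(u_j-\alpha)$ becomes $Z_j$. Hence $\theta_{n+1}+\dots+\theta_N$ becomes $L_0$, and $\xi^\la_i(\tau)/\nu^\la_i$ becomes $L_i$ for every $i\in I$. Thus $\psi_X\,\omega f(\tau)$ becomes $\psi_XL_I$ or $\psi_XL_0L_I$, as required.
\end{proof}

\section{Connection with the 6-vertex model}\label{sec6v}

The following comments are not needed for the proof. For $\delta\ne1$, the invariance condition \eqref{inv} reads
\[
f(\tau s_k)=\frac{\delta s_k-1}{\delta-1}\,f(\tau).
\]
On the span of $1,\theta_k,\theta_{k+1},\theta_k\theta_{k+1}$, this operator has six nonzero entries: it is a rational 6-vertex $R$-matrix. Its entry on $\theta_k\theta_{k+1}$ equals the determinant of its block on $\theta_k,\theta_{k+1}$. This is the free-fermion condition, and it is the reason why a product of invariant linear forms is invariant. It accounts for the presence of a determinant in Theorem~\ref{theo}.

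The Izergin--Korepin form of the entries, noticed in \cite{GJL}, has a separate origin. By \eqref{bracket}, each entry is a difference of two Cauchy kernels. In Lemma~\ref{lemiden} these two kernels come from evaluating the same function $\zeta$ before and after a square is added to a row. We have not treated the Macdonald analogue of Theorem~\ref{theo} that is conjectured in \cite{GJL}.

\end{document}
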